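\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}{Definition}

\newcommand{\EXP}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Np}{\mathbb{N}_+}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{The Price of Adaptive Coding on Countable Alphabets: Max-Stable Envelope Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An adaptive code for memoryless sources on the positive integers competes with an oracle that knows an envelope dominating the source. For heavy-tailed max-stable envelopes, Boucheron, Gassiat and Ohannessian matched the minimax redundancy of the oracle within a factor $\log n$. Ben-Hamou, Boucheron and Gassiat later reduced the factor to $\log\log n$.

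We determine the order of the \emph{difference} between the two redundancies. A single code attains the minimax redundancy of every ultimately non-increasing max-stable envelope class up to an explicit additive term of lower order. This term is optimal, up to an absolute constant factor and a remainder $O(\log n)$. For power-law envelopes with extreme value index $\gamma$, it has order $n^{\gamma/(2+4\gamma)}$ if $\gamma<1$, $n^{1/6}\log n$ if $\gamma=1$, and $n^{\gamma/(3+3\gamma)}$ if $\gamma>1$. If monotonicity is dropped, the factor $\log n$ is attainable and cannot be improved. The main tool is a sharp Lipschitz estimate for the optimal output distribution of the Poisson channel as a function of the peak constraint.
\end{abstract}

\section{Introduction}

This paper is about the lossless compression of a message $X_{1:n}=X_1,\ldots,X_n$ whose symbols are drawn independently from an unknown distribution $p=(p_j)$ on $\Np=\{1,2,\ldots\}$. We call $p$ the \emph{source}, and write $p^n$ for the law of the message. Logarithms are natural, $n\geq2$, and $\N=\Np\cup\{0\}$. We write $D$ for the Kullback--Leibler divergence, $I$ for mutual information, and $H(q,q')=\|\sqrt q-\sqrt{q'}\|_2$ for the Hellinger distance. The letters $K$ and $c$ stand for positive absolute constants, which may change from line to line. Any other dependence is shown by a subscript.

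\subsection{Universal source coding}

As usual, we identify a code with a \emph{coding distribution} $Q_n$ on $\Np^n$. Its \emph{maximal redundancy} over a class $\Lambda$ of sources, and the \emph{minimax redundancy} of the class, are
\[
R^+(Q_n,\Lambda_n)=\sup_{p\in\Lambda}D(p^n,Q_n),\qquad R^+(\Lambda_n)=\inf_{Q_n}R^+(Q_n,\Lambda_n).
\]
No code is universal for all sources on $\Np$ \cite{Kie78}. Boucheron, Garivier and Gassiat \cite{BGG09} therefore studied the classes $\Lambda(f)$ of sources dominated by a summable function $f$, called the envelope. Poisson sampling has proved well suited to these classes \cite{AJOS14,YB14}. In particular, Acharya, Jafarpour, Orlitsky and Suresh \cite{AJOS14} used it to find the order of the minimax redundancy for power-law envelopes.

\subsection{Adaptive source coding}

A minimax code for $\Lambda(f)$ depends on $f$. The loss incurred by a code $Q_n$ that ignores $f$ is usually measured by the ratio $R^+(Q_n,\Lambda_n(f))/R^+(\Lambda_n(f))$. A sequence $(Q_n)$ is \emph{adaptive} over a collection of envelopes if this ratio tends to $1$ for each of them, and \emph{near-adaptive} if it is $O_f(\log n)$. We study a finer quantity, the \emph{overhead}
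\[
\Delta_n(Q_n,f)=R^+(Q_n,\Lambda_n(f))-R^+(\Lambda_n(f)).
\]
The smallest achievable overhead is the price of not knowing the envelope.

\subsection{Contributions and organization of the paper}

Bontemps \cite{Bon11} built an adaptive code for exponentially decreasing envelopes. Bontemps, Boucheron and Gassiat \cite{BBG14} extended its guarantee to envelopes with non-decreasing hazard rate. Our starting point is the main theorem of Boucheron, Gassiat and Ohannessian \cite{BGO15}: their \textsc{etac}-code is near-adaptive over ultimately non-increasing Fr\'echet envelopes. The best later guarantee that we know of is due to Ben-Hamou, Boucheron and Gassiat \cite{BBG16}, whose pattern censoring code has ratio $O_f(\log\log n)$. In both results the bound on the overhead is larger than the minimax redundancy itself.

We attach an explicit rate $\rho_n(f)$ to each envelope, and prove that the price of adaptivity has order $\rho_n(f)$, up to $O_f(\log n)$ (Theorems \ref{th:main} and \ref{th:single}). This holds for every ultimately non-increasing envelope that is $O(j^{-1-\delta})$ for some $\delta>0$, and so for the whole max-stable range. For Fr\'echet envelopes with index $\gamma$, whose minimax redundancy is $n^{\gamma/(1+\gamma)+o(1)}$, the price is
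\[
n^{\beta(\gamma)+o(1)},\qquad \beta(\gamma)=\max\Big\{\frac{\gamma}{2+4\gamma},\ \frac{\gamma}{3+3\gamma}\Big\}.
\]
In particular the ratio tends to $1$ at a polynomial speed. The two regimes meet at $\gamma=1$, the boundary between envelope distributions with finite and infinite mean. We also settle the role of monotonicity. Without it, near-adaptivity is still possible, and nothing better is (Theorem \ref{th:nonmono}).

Several of our ingredients come from earlier work. Coding the symbol counts as independent Poisson variables is the method of \cite{AJOS14,YB14}. Normalized maximum likelihood is due to Shtarkov \cite{Sht87}. Cube-root rates and blockwise perturbations are familiar from estimation and prediction under monotonicity \cite{Bir87,KKM16}. Shtarkov sums have been bounded through suprema of martingales in \cite{CL01,JPR25}; we need a version without logarithmic losses, and prove it directly. The main new ingredient is Lemma \ref{lem:channel}, which gives the order of the speed at which the optimal output distribution of the Poisson channel moves with the peak constraint. For continuity results of this kind in the Gaussian channel, see \cite{BD26}.

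Section \ref{sec:env} defines the envelopes and the rate $\rho_n(f)$. Section \ref{sec:code} constructs the \textsc{lip}-code (\underline{l}evelwise \underline{i}sotonic \underline{P}oisson code), and Section \ref{sec:main} states the results. The lower bounds are proved in Section \ref{sec:lower} and the code is analyzed in Section \ref{sec:upper}. The technical proofs are in the appendices.

\section{Envelope Classes}\label{sec:env}

\begin{dfn}[\textsc{envelope classes}]
An \emph{envelope} is a function $f:\Np\to(0,1]$ with $1<\sum_jf(j)<\infty$. Its class $\Lambda(f)$ is the set of sources $p$ with $p_j\leq f(j)$ for all $j$.
\end{dfn}

\subsection{Max-stable and tame envelopes}

Following \cite{BGO15}, a \emph{smoothed envelope distribution} of $f$ is a distribution function $F=1-\overline F$ that has a continuous, ultimately positive derivative and satisfies $\overline F(j)=\sum_{i>j}f(i)$ at large integers $j$.

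\begin{dfn}[\textsc{max-stable envelopes}]
An envelope is \emph{max-stable with index} $\gamma\geq0$ if, for some smoothed envelope distribution $F$ and some positive function $\sigma$,
\begin{equation}\label{eq:mda}
\lim_{t\to\infty}\frac{\overline F(t+\sigma(t)x)}{\overline F(t)}=(1+\gamma x)^{-1/\gamma}\qquad\text{whenever }1+\gamma x>0,
\end{equation}
the limit being $e^{-x}$ when $\gamma=0$. It is \emph{Fr\'echet} if $\gamma>0$ and \emph{Gumbel} if $\gamma=0$.
\end{dfn}

Condition \eqref{eq:mda} says that $F$ is in a maximum domain of attraction. For $\gamma>0$ it means that $\overline F$ is regularly varying with index $-1/\gamma$. For every $\gamma\geq0$ it implies $\overline F(x)=O(x^{-\delta})$ for some $\delta>0$. See \cite[Chapter 1]{HF06} for these facts.

\begin{dfn}[\textsc{tame envelopes}]
An envelope $f$ is \emph{tame} if it is ultimately non-increasing and $f(j)=O(j^{-1-\delta})$ for some $\delta>0$.
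\end{dfn}

Every ultimately non-increasing max-stable envelope is tame, because $jf(2j)\leq\overline F(j)$ for large $j$.

\subsection{Levels and the rate of adaptation}

For $k\in\N$, the $k$-th \emph{level} of $f$ is $L_k=\{j:2^{-k-1}<f(j)\leq2^{-k}\}$. We write
\[
w_k=|L_k|,\qquad \nu_k=w_0+\dots+w_{k-1},\qquad A_k=n2^{-k}.
\]
Thus $A_k$ bounds the expected number of occurrences of a symbol of $L_k$.

\begin{dfn}[\textsc{rate of adaptation}]
Let $\iota(A)=\min(A,\sqrt A)$. For $w\in\N$ and $A>0$, set
\[
\rho(w,A)=\min\big\{w^{1/2},\,(w\,\iota(A))^{1/3}\big\},\qquad \rho_n(f)=\sum_{k\geq0}\rho(w_k,A_k).
\]
\end{dfn}

Explicitly, $\rho(w,A)$ equals $w^{1/2}$ if $w<A$, $(w\sqrt A)^{1/3}$ if $1\leq A\leq w$, and $(wA)^{1/3}$ if $A\leq1$.

Let $f$ be tame. Fix $k_0$ so large that $j_0=\nu_{k_0}$ has the following properties: $\{j:f(j)>2^{-k_0}\}=[1,j_0]$, $f$ is non-increasing beyond $j_0$, $\sum_{j\leq j_0}f(j)\geq1$, and $\sum_{j>j_0}f(j)\leq1/4$. Then $L_k$ is the integer interval $(\nu_k,\nu_{k+1}]$ for $k\geq k_0$.

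\begin{dfn}[\textsc{neighbors}]
An envelope $g$ is a \emph{neighbor} of $f$ if it equals $f$ on $[1,j_0]$, is non-increasing beyond $j_0$, and maps $L_k$ into $[2^{-k-1},2^{-k}]$ for all $k\geq k_0$. The set of neighbors is denoted by $\cN(f)$.
\end{dfn}

The set $\cN(f)$ contains $f$. Each $g\in\cN(f)$ satisfies $f/2\leq g\leq2f$, and hence
\begin{equation}\label{eq:head}
\sum_{j\leq j_0}g(j)\geq1,\qquad\sum_{j>j_0}g(j)\leq\frac12 .
\end{equation}

Only $O_f(\log n)$ levels matter. Indeed, with $\eta=\delta/(1+\delta)$, every $j\in L_k$ is at most $K_f2^{(1-\eta)k}$, so $w_kA_k\leq K_fn2^{-\eta k}$. Set $k_1=k_0+\lceil(2/\eta)\log_2n\rceil$ and $J_n=\nu_{k_1+1}$. Summing over $k>k_1$ gives
\begin{equation}\label{eq:cutoff}
\sum_{k>k_1}\rho(w_k,A_k)=O_f(1),\qquad n\sum_{j>J_n}f(j)(1+\log j)=O_f(1).
\end{equation}

The next two lemmas are proved in Appendix \ref{app:rv}. As in \cite{BGO15}, $m_n$ denotes the solution of $\overline F(m)=m/n$.

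\begin{lem}[\textsc{the rate of a fr\'echet envelope}]\label{lem:rate}
Let $f$ be an ultimately non-increasing Fr\'echet envelope with index $\gamma$. Then $\rho_n(f)=n^{\beta(\gamma)+o(1)}$, and $\rho_n(f)\asymp_f m_n^{1/3}$ if $\gamma>1$. If $j^{1+1/\gamma}f(j)$ has a finite positive limit, then
\begin{equation}\label{eq:rates}
\rho_n(f)\asymp_f\begin{cases}n^{\gamma/(2+4\gamma)}&\text{if }\gamma<1,\\ n^{1/6}\log n&\text{if }\gamma=1,\\ n^{\gamma/(3+3\gamma)}&\text{if }\gamma>1.\end{cases}
\end{equation}
\end{lem}

A \emph{ramp} is a differentiable function $\omega$ on $[0,1]$ with $\omega(0)=1$, $\omega(1)=1/2$ and $-1\leq\omega'\leq-1/6$. Examples are $\omega_0(y)=2^{-y}$ and, for $\gamma>0$ and $\alpha=\gamma/(1+\gamma)$, the function $\omega_\gamma(y)=(1+(2^\alpha-1)y)^{-1/\alpha}$.

\begin{lem}[\textsc{shape of a level}]\label{lem:profile}
Let $f$ be ultimately non-increasing and max-stable with index $\gamma\geq0$.
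\begin{enumerate}[(i)]
\item Along any sequence of levels with $w_k\to\infty$, we have $\max_{1\leq l\leq w_k}|2^kf(\nu_k+l)-\omega_\gamma(l/w_k)|\to0$.
\item Every envelope $g$ with $g(j)/f(j)\to1$ is max-stable with index $\gamma$.
\end{enumerate}
\end{lem}

\section{The LIP-code}\label{sec:code}

\subsection{The Poisson channel}

Let $\Po_\lambda$ be the Poisson law with mean $\lambda\geq0$. For $A>0$, let $C(A)$ be the largest mutual information between a random $\lambda\in[0,A]$ and an observation drawn from $\Po_\lambda$. We use the following published facts.
\begin{itemize}
\item The maximum is attained by a finitely supported prior $\pi_A$ that has $A$ as a mass point. The optimal output distribution $q_A=\int\Po_\lambda\,\dd\pi_A(\lambda)$ is unique. A prior with output $q$ is optimal if and only if it is concentrated on the maximizers of $\lambda\mapsto D(\Po_\lambda,q)$ over $[0,A]$ \cite{Sha90,CHC14,DBS21}. In particular,
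\begin{equation}\label{eq:kkt}
D(\Po_\lambda,q_A)\leq C(A)\quad\text{for }0\leq\lambda\leq A,\quad\text{with equality at the mass points of }\pi_A.
\end{equation}
\item As $A\to\infty$, $C(A)=\frac12\log A+O(1)$ \cite{LM09}. Since $C$ is non-decreasing,
\begin{equation}\label{eq:LM}
|C(A)-\log\sqrt A|\leq K\qquad\text{for all }A\geq1.
\end{equation}
\end{itemize}
Also $C(A)\leq\max_{\lambda\leq A}D(\Po_\lambda,\Po_A)=A$, and $C(A)\sim A/e$ as $A\to0$ (Appendix \ref{app:channel}). Therefore
\begin{equation}\label{eq:Cbounds}
c\min(1,A)\leq C(A)\leq\min\{A,K\log(1+A)\}.
\end{equation}

The next lemma, proved in Appendix \ref{app:channel}, shows that $\iota(A)$ plays the role of the Fisher information of the family $(q_A)$ in the parameter $\log A$.

\begin{lem}[\textsc{dependence on the peak constraint}]\label{lem:channel}\mbox{}
\begin{enumerate}[(i)]
\item If $0<A\leq B\leq2A$, then
\[
H(q_A,q_B)\leq K\sqrt{\iota(A)}\,\log(B/A)\qquad\text{and}\qquad C(B)-C(A)\leq K\log(B/A).
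\]
\item Let $\omega$ be a ramp, $A>0$, $b\in\Np$ and $B_i=A\omega(i/b)$. Then at least $cb$ of the indices $i\in\{1,\ldots,b\}$ satisfy
\[
H^2(q_{B_{i-1}},q_{B_i})\geq c\min\{1/b,\ \iota(A)/b^2\}.
\]
\end{enumerate}
\end{lem}

\subsection{Coding through counts}

Let $N=(N_j)_{j\geq1}$ record how often each symbol occurs in the message. A sub-probability $W$ on count vectors defines a sub-probability $W(N)\prod_jN_j!/n!$ on $\Np^n$. We denote its normalization by $Q_n^W$. The multinomial probability of $N$ is $\prod_j\Po_{np_j}(N_j)/\Po_n(n)$, and $\Po_n(n)\geq1/(e\sqrt n)$. Hence
\begin{equation}\label{eq:counts}
D(p^n,Q_n^W)\leq\log(e\sqrt n)+\EXP\log\frac{\prod_j\Po_{np_j}(N_j)}{W(N)}.
\end{equation}
The counts in \eqref{eq:counts} are binomial. The next lemma, proved in Appendix \ref{app:proofs}, transfers \eqref{eq:kkt} to them.

\begin{lem}[\textsc{binomial counts}]\label{lem:binomial}
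Let $Y$ be binomial with parameters $n$ and $u\leq1/2$, and let $B\in(0,n]$ satisfy $B\geq nu$. Then
\[
\EXP\log\frac{\Po_{nu}(Y)}{q_B(Y)}\leq C(B)+Ku\log n .
\]
The negative part of the logarithm has expectation at most $2B$.
\end{lem}

\subsection{Construction of the \textsc{lip}-code}

We first define a distribution $V_{w,A}$ on $\N^w$ for the counts of one level. For $w=0$ it is trivial. For $w\geq1$ there are two cases.
\begin{itemize}
\item If $A\leq w$, then $V_{w,A}(x_{1:w})$ is proportional to the maximum of $\prod_jq_{B_j}(x_j)$ over all sequences $A\geq B_1\geq\dots\geq B_w\geq A/2$. Section \ref{sec:upper} shows that the normalizing sum is finite.
\item If $A>w$, let $b=\lceil\sqrt w\rceil$ and cut $\{1,\ldots,w\}$ into at most $b$ consecutive blocks of length at most $b$. A \emph{staircase} is a non-increasing sequence $(B_j)$ that is constant on each block and takes its values in $\{A2^{-i/b}:0\leq i\leq b\}$. Then $V_{w,A}$ is the uniform mixture of $\bigotimes_jq_{B_j}$ over all staircases.
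\end{itemize}

Let $d_k=\lceil1/A_k\rceil$. A \emph{layout} is a sequence $\tau=(h,k',k'',e_{k'},\ldots,e_{k''})$ of non-negative integers with $k'\leq k''$. It defines a distribution $W_\tau$ on count vectors, as the product of the following factors:
\begin{enumerate}[(a)]
\item the uniform law on $\{0,\ldots,n\}$, for each of the first $h$ symbols;
\item the law $V_{d_ke_k,A_k}$, for the next $d_ke_k$ symbols, successively for $k=k',\ldots,k''$;
\item the law $\Po_{1/j^2}$, for each remaining symbol $j$.
\end{enumerate}
The weight $\mu(\tau)$ of a layout is the product of $1/((i+1)(i+2))$ over its entries $i$. These weights sum to at most $1$. The \textsc{lip}-code is
\[
Q_n^\star=Q_n^W\qquad\text{with}\qquad W=\sum_\tau\mu(\tau)W_\tau .
\]
It uses no information about the envelope. Weighting $Q_n^\star$ by $1/(n(n+1))$ gives one prefix code for messages of all lengths, at an extra cost $O(\log n)$. Our concern is redundancy alone: unlike the \textsc{etac}-code, the \textsc{lip}-code is not claimed to be computationally efficient.

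\section{Main Results}\label{sec:main}

\subsection{The price of adaptivity for monotone envelopes}

\begin{thm}[\textsc{optimal overhead of the lip-code}]\label{th:main}
There are absolute constants $c,K>0$ such that, for every tame envelope $f$,
\[
c\rho_n(f)-O_f(\log n)\leq\inf_{Q_n}\sup_{g\in\cN(f)}\Delta_n(Q_n,g)\leq\sup_{g\in\cN(f)}\Delta_n(Q_n^\star,g)\leq K\rho_n(f)+O_f(\log n).
\]
In particular,
\[
R^+(Q_n^\star,\Lambda_n(f))\leq R^+(\Lambda_n(f))+K\rho_n(f)+O_f(\log n)=(1+o_f(1))\,R^+(\Lambda_n(f)).
\]
\end{thm}

The codes in the infimum may depend on $f$, so they know the envelope within a factor $2$. The \textsc{lip}-code does as well, up to a constant, without this knowledge.

\begin{proof}
The lower bound is proved in Section \ref{sec:lower} and the upper bound in Section \ref{sec:upper}. It remains to check the last equality. Write $R_n=R^+(\Lambda_n(f))$. Proposition \ref{prop:oracle} below gives $R_n\geq\sum_{j>j_0}C(nf(j))$. Each term is equivalent to $\frac12\log n$, so $\log n=o(R_n)$. By \eqref{eq:Cbounds}, we also have $R_n\geq c\sum_{k\geq k_0}w_k\min(1,A_k)$. Now $\rho(w,A)\leq1+\sqrt{w\min(1,A)}$. The Cauchy--Schwarz inequality and \eqref{eq:cutoff} then give $\rho_n(f)=O_f(\sqrt{R_n\log n}+\log n)=o(R_n)$.
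\end{proof}

In Theorem \ref{th:main} the worst neighbor may change with $n$, and it need not be max-stable. The next theorem removes both restrictions.

\begin{thm}[\textsc{a single hard envelope}]\label{th:single}
Let $f$ be tame, with $\rho_n(f)/\log n$ unbounded. For every sequence $(Q_n)$ of coding distributions, there is $g\in\cN(f)$ such that
\[
\limsup_{n\to\infty}\frac{\Delta_n(Q_n,g)}{\rho_n(f)}\geq c,
\]
where $c>0$ is an absolute constant. If $f$ is max-stable, then $g$ can be chosen max-stable with the same index, and with $g(j)/f(j)\to1$.
\end{thm}

The proof is in Section \ref{sec:lower}. Together with Lemma \ref{lem:rate}, the two theorems give the sharp form of the main theorem of \cite{BGO15}.

\begin{cor}[\textsc{fr\'echet envelopes}]\label{cor:frechet}
Let $f$ be an ultimately non-increasing Fr\'echet envelope with index $\gamma$. For large $n$,
\[
R^+(Q_n^\star,\Lambda_n(f))\leq R^+(\Lambda_n(f))+K\rho_n(f),\qquad\text{where }\rho_n(f)=n^{\beta(\gamma)+o(1)}.
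\]
No sequence of codes has overhead $o(\rho_n(f))$ for every ultimately non-increasing envelope that is asymptotically equivalent to $f$. For power laws, the order of $\rho_n(f)$ is given by \eqref{eq:rates}.
\end{cor}

The minimax redundancy of these classes has order $m_n$ \cite{BGO15,AJOS14,BBG16}. So, for $\gamma>1$, the price of adaptivity has the order of the cube root of the minimax redundancy.

The theorems also cover Gumbel envelopes. For example, if $f(j)$ is ultimately proportional to $\exp(-j^s)$ with $0<s<1$, then $w_k\asymp_f k^{1/s-1}$, and the price has order $(\log n)^{(1+1/s)/2}$. For geometric envelopes $\rho_n(f)=O_f(\log n)$, and we obtain only the upper bound $O_f(\log n)$. We do not determine the best constants.

\subsection{Envelopes that are not monotone}

\begin{thm}[\textsc{near-adaptivity is optimal without monotonicity}]\label{th:nonmono}\mbox{}
\begin{enumerate}[(i)]
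\item There is a sequence $(Q_n^\circ)$ with $R^+(Q_n^\circ,\Lambda_n(f))\leq O_f(\log n)\,R^+(\Lambda_n(f))$ for every max-stable envelope $f$.
\item For every $\gamma>0$ and every sequence $(Q_n)$, some Fr\'echet envelope $f$ with index $\gamma$ satisfies
\[
\limsup_{n\to\infty}\frac{R^+(Q_n,\Lambda_n(f))}{R^+(\Lambda_n(f))\log n}>0 .
\]
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:proofs}. The average of $Q_n^\star$ and $Q_n^\circ$ has the guarantees of both codes, at an extra cost $\log2$.

\section{Minimax Redundancy and Minimax Overhead}\label{sec:lower}

\subsection{Building a Bayes model}

Let $\theta$ be a random variable with finitely many values. Let $g_\theta$ be envelopes that satisfy \eqref{eq:head} and coincide on $[1,j_0]$, and fix $J\geq j_0$. Given $\theta$, draw $\lambda_j$ from $\pi_{ng_\theta(j)}$, independently for $j_0<j\leq J$. Put $p_j=\lambda_j/n$ for these symbols, and $p_j=0$ for $j>J$. Spread the remaining mass over $[1,j_0]$ in proportion to $g_\theta$. By \eqref{eq:head}, the random source $p$ belongs to $\Lambda(g_\theta)$.

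\subsection{Computing the Bayes redundancy}

Every $Q_n$ satisfies $\EXP D(p^n,Q_n)\geq I(p;X_{1:n})$. The increment $I(p;X_{m+1}\mid X_{1:m})$ is the conditional entropy of $X_{m+1}$ given $X_{1:m}$, minus a constant. By exchangeability it is non-increasing in $m$, so $m\mapsto I(p;X_{1:m})$ is concave. If $M$ is an independent variable with law $\Po_n$, Jensen's inequality gives $I(p;X_{1:n})\geq I(p;X_{1:M})$.

Let $N'=(N'_j)_{j_0<j\leq J}$ be the counts in $X_{1:M}$. Given $(\theta,\lambda)$, they are independent with laws $\Po_{\lambda_j}$. Hence $I(p;X_{1:M})\geq I(\lambda;N')=I(\theta;N')+I(\lambda;N'\mid\theta)$, and
\begin{equation}\label{eq:bayes}
\EXP\Big[D(p^n,Q_n)-\sum_{j_0<j\leq J}C(ng_\theta(j))\Big]\geq I(\theta;N').
\end{equation}

A first consequence is an expected-redundancy counterpart of the single-letter bounds that \cite{AJOS14} proves for worst-case redundancy.

\begin{prop}[\textsc{minimax redundancy}]\label{prop:oracle}
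If an envelope $g$ and an integer $j_0$ satisfy \eqref{eq:head}, then
\[
0\leq R^+(\Lambda_n(g))-\sum_{j>j_0}C(ng(j))\leq Kj_0\log n .
\]
\end{prop}

\begin{proof}
For the lower bound, take $\theta$ constant in \eqref{eq:bayes} and let $J\to\infty$. For the upper bound, let $W$ be the product of the uniform laws on $\{0,\ldots,n\}$ for $j\leq j_0$ and the laws $q_{ng(j)}$ for $j>j_0$. In \eqref{eq:counts}, each $j\leq j_0$ contributes at most $\log(n+1)$. Each $j>j_0$ contributes at most $C(ng(j))+Kp_j\log n$, by Lemma \ref{lem:binomial}. The last assertion of that lemma justifies exchanging the sum and the expectation.
\end{proof}

\subsection{Bounding the minimax overhead}

Let $f$ be tame and $b_k=\lfloor\rho(w_k,A_k)\rfloor$. Fix a ramp $\omega$, a neighbor $g^0\in\cN(f)$, and a set $\cS\subset[k_0,k_1]$ of levels with $b_k\geq1$. Cut each level $k\in\cS$ into the blocks
\[
L_{k,i}=\{\nu_k+l:(i-1)w_k/b_k<l\leq iw_k/b_k\},\qquad1\leq i\leq b_k.
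\]
Each block has at least $w_k/(2b_k)$ symbols. For an array of bits $\theta=(\theta_{k,i})$, let
\begin{equation}\label{eq:perturb}
g_\theta(j)=2^{-k}\,\omega\Big(\frac{i-1+\theta_{k,i}}{b_k}\Big)\qquad\text{for }j\in L_{k,i},
\end{equation}
and let $g_\theta=g^0$ elsewhere. Then $g_\theta\in\cN(f)$.

\begin{prop}[\textsc{overhead lower bound}]\label{prop:lower}
For every $Q_n$ there is a value of $\theta$ such that every $g\in\cN(f)$ that agrees with $g_\theta$ on $[1,J_n]$ satisfies
\[
\Delta_n(Q_n,g)\geq c\sum_{k\in\cS}b_k-K_f\log n .
\]
\end{prop}

\begin{proof}
Use the Bayes model with independent fair bits and $J=J_n$. The pairs formed by a bit and the counts of its block are independent. So $I(\theta;N')$ is the sum of their mutual informations.

Fix $k\in\cS$, and let $H_i$ be the Hellinger distance between the two possible laws of a count in $L_{k,i}$. By Lemma \ref{lem:channel}(ii) and the choice of $b_k$, at least $cb_k$ blocks satisfy
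\[
|L_{k,i}|\,H_i^2\geq c\min\{w_k/b_k^2,\ w_k\iota(A_k)/b_k^3\}\geq c .
\]
For such a block, the total variation distance between the two possible laws of its count vector is at least $1-(1-H_i^2/2)^{|L_{k,i}|}\geq c$. By Pinsker's inequality, its mutual information is at least half the square of this distance. Hence $I(\theta;N')\geq c\sum_{k\in\cS}b_k$.

By \eqref{eq:bayes}, there are a value of $\theta$ and a source $p\in\Lambda(g_\theta)$, supported on $[1,J_n]$, such that
\[
D(p^n,Q_n)\geq\sum_{j_0<j\leq J_n}C(ng_\theta(j))+c\sum_{k\in\cS}b_k .
\]
This source belongs to $\Lambda(g)$ for every $g$ as in the statement. By \eqref{eq:cutoff} and \eqref{eq:Cbounds}, $\sum_{j>J_n}C(ng(j))=O_f(1)$. The upper bound of Proposition \ref{prop:oracle} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:main}]
Take $g^0=f$, and let $\cS$ contain every $k\in[k_0,k_1]$ with $b_k\geq1$. By \eqref{eq:cutoff}, $\sum_{k\in\cS}b_k\geq\rho_n(f)-O_f(\log n)$.
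\end{proof}

\begin{proof}[Proof of Theorem \ref{th:single}]
Use the ramp $\omega_\gamma$ if $f$ is max-stable with index $\gamma$, and any ramp otherwise. We define $g$ in stages $t=1,2,\ldots$. Before stage $t$, it has been defined on a union of levels $[1,J]$, starting from $g=f$ on $[1,j_0]$. Let $g^0$ equal $g$ on $[1,J]$ and $f$ beyond $J$.

For a given $n$, let $\cS$ be the set of levels $k\leq k_1$ that lie beyond $J$ and have $b_k\geq t$. Since $\rho(w,A)\leq w$, \eqref{eq:cutoff} gives
\[
2\sum_{k\in\cS}b_k\geq\rho_n(f)-J-t(k_1+1)-O_f(1).
\]
As $\rho_n(f)/\log n$ is unbounded, we can choose $n=n_t\geq t$ such that $J_n>J$ and the lower bound in Proposition \ref{prop:lower} is at least $(c/4)\rho_n(f)$. Define $g=g_\theta$ on $[1,J_n]$, with $\theta$ given by that proposition. Whatever happens at later stages, $\Delta_{n_t}(Q_{n_t},g)\geq(c/4)\rho_{n_t}(f)$.

Suppose now that $f$ is max-stable. Along the modified levels $b_k\to\infty$, and so $w_k\to\infty$. On these levels, \eqref{eq:perturb} gives $|2^kg(\nu_k+l)-\omega_\gamma(l/w_k)|\leq1/b_k$. On the other levels $g=f$. Lemma \ref{lem:profile} shows that $g(j)/f(j)\to1$ and that $g$ is max-stable with index $\gamma$.
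\end{proof}

\section{Analysis of the \textsc{lip}-Code}\label{sec:upper}

\subsection{Codelength of one level}

The following bound is proved in Appendix \ref{app:proofs}.

\begin{lem}[\textsc{isotonic shtarkov sums}]\label{lem:shtarkov}
Let $(P_t)_{0\leq t\leq L}$ be distributions on $\N$ with $H(P_s,P_t)\leq|s-t|$. For $w\geq1$, let
\[
S=\sum_{x\in\N^w}\ \max_{L\geq t_1\geq\dots\geq t_w\geq0}\ \prod_{j=1}^wP_{t_j}(x_j).
\]
Then $\log S\leq K(b+L\sqrt{w/b})$ for every integer $b\in[1,w]$.
\end{lem}

\begin{lem}[\textsc{level codelength}]\label{lem:level}
Let $A\geq a_1\geq\dots\geq a_w\geq A/2$ and $\rho=\rho(w,A)$. There are numbers $B_j\in[a_j,A]$ such that
\[
V_{w,A}\geq e^{-K(1+\rho)}\bigotimes_jq_{B_j}\qquad\text{and}\qquad\sum_jC(B_j)\leq\sum_jC(a_j)+K(1+\rho).
\]
\end{lem}

\begin{proof}
We may assume $w\geq1$. If $A\leq w$, take $B_j=a_j$. By Lemma \ref{lem:channel}(i), the family $(q_B)_{A/2\leq B\leq A}$, parametrized by a multiple of $\log(2B/A)$, satisfies the hypothesis of Lemma \ref{lem:shtarkov} with $L=K\sqrt{\iota(A)}$. Here $\rho^3=w\iota(A)$. The choice $b=\lceil\rho\rceil\leq w$ bounds the logarithm of the normalizing sum by $K(1+\rho)$.

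If $A>w$, then $\rho=\sqrt w$ and $b=\lceil\rho\rceil$. There are at most $\binom{2b}{b}\leq4^b$ staircases, so each of them satisfies the first inequality. On each block, let $B_j$ be the largest $a_j$ of the block, rounded up to the grid. Rounding contributes at most $(w/b)\log2$ to $\sum_j\log(B_j/a_j)$. The oscillations of $\log a_j$ within the blocks add up to at most $\log2$, so they contribute at most $b\log2$. The bound on $C$ in Lemma \ref{lem:channel}(i) gives the second inequality.
\end{proof}

\subsection{Codelength of the message}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:main}]
Let $g\in\cN(f)$ and $p\in\Lambda(g)$. In \eqref{eq:counts}, bound $W$ from below by $\mu(\tau)W_\tau$, for the layout
\[
\tau=(j_0,k_0,k_1,e_{k_0},\ldots,e_{k_1}),\qquad e_k=\lceil w_k/d_k\rceil .
\]

\emph{The layout.} We have $e_k\leq1+w_k\min(1,A_k)\leq1+\rho(w_k,A_k)^3$. Hence $\log(1/\mu(\tau))\leq K\rho_n(f)+O_f(\log n)$.

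\emph{The first symbols.} The symbols $j\leq j_0$ contribute at most $j_0\log(n+1)$.

\emph{The groups.} Let $G_k=(\nu'_k,\nu'_{k+1}]$ be the group of $d_ke_k$ symbols that $\tau$ assigns to $k$. Since $0\leq d_ie_i-w_i\leq d_i-1\leq1/A_i$, we have
\[
\nu'_k\geq\nu_k,\qquad\nu'_{k+1}-\nu_{k+1}\leq2/A_k,\qquad\rho(d_ke_k,A_k)\leq\rho(w_k,A_k)+1.
\]
For the last inequality, note that $d_k=1$ if $A_k\geq1$, while $\rho(w,A_k)=(wA_k)^{1/3}$ otherwise.

For $j\in G_k$, put $a_j=\max\{ng(j),A_k/2\}$. This sequence is non-increasing, lies in $[A_k/2,A_k]$, and dominates $np_j$. It differs from $ng(j)$ only when $j>\nu_{k+1}$, which happens for at most $2/A_k$ symbols of $G_k$. As $C(A_k/2)\leq A_k/2$, it follows that $\sum_{j\in G_k}C(a_j)\leq\sum_{j\in G_k}C(ng(j))+1$. By Lemmas \ref{lem:level} and \ref{lem:binomial}, the group $G_k$ contributes at most
\[
\sum_{j\in G_k}\big(C(ng(j))+Kp_j\log n\big)+K\big(1+\rho(w_k,A_k)\big).
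\]

\emph{The remaining symbols.} These satisfy $j>J_n$, so $np_j\leq1$ and
\[
\log\frac{\Po_{np_j}(N_j)}{\Po_{1/j^2}(N_j)}\leq2N_j\log j+j^{-2}.
\]
By \eqref{eq:cutoff}, they contribute $O_f(1)$.

Adding the four contributions, we get
\[
D(p^n,Q_n^\star)\leq\sum_{j>j_0}C(ng(j))+K\rho_n(f)+O_f(\log n),
\]
uniformly in $g$ and $p$. By Proposition \ref{prop:oracle}, the sum is at most $R^+(\Lambda_n(g))$.
\end{proof}

\appendices

\section{Regular variation}\label{app:rv}

\begin{proof}[Proof of Lemma \ref{lem:rate}]
Constants in this proof depend on $f$. Let $\alpha=\gamma/(1+\gamma)$. The monotone density theorem gives $f(j)\sim\overline F(j)/(\gamma j)$, so $f$ is regularly varying with index $-1/\alpha$. By inversion, $t\mapsto|\{j:f(j)>1/t\}|$ is regularly varying with index $\alpha$ \cite[Theorems 1.7.2 and 1.5.12]{BGT89}. Hence $w_k\sim(2^\alpha-1)\nu_k$ and $w_{k+1}/w_k\to2^\alpha$.

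Let $k_+=\lfloor\log_2n\rfloor$, and let $k_-$ be the least $k$ with $w_k\geq A_k$. Since $w_k=2^{\alpha k+o(k)}$, we have $2^{k_-}=n^{1/(1+\alpha)+o(1)}$. Since $f(\lceil m_n\rceil)\sim1/(\gamma n)$, we have $w_{k_+}\asymp m_n$. For large $n$, the terms of $\rho_n(f)$ are as follows.
\[
\begin{array}{c|c|c}
\text{range}&\rho(w_k,A_k)&\text{ratio of consecutive terms as }k\to\infty\\\hline
k<k_-&w_k^{1/2}&2^{\alpha/2}>1\\
k_-\leq k\leq k_+&(w_k\sqrt{A_k})^{1/3}&2^{(\alpha-1/2)/3}\\
k>k_+&(w_kA_k)^{1/3}&2^{(\alpha-1)/3}<1
\end{array}
\]
The expressions agree within constant factors at $k_-$ and at $k_+$. So the middle range determines the order of the sum.

If $\gamma>1$, then $\alpha>1/2$ and $\rho_n(f)\asymp w_{k_+}^{1/3}=n^{\alpha/3+o(1)}$. If $\gamma<1$, then $\rho_n(f)\asymp w_{k_-}^{1/2}=n^{\alpha/(2+2\alpha)+o(1)}$. If $\gamma=1$, the middle range has $\asymp\log n$ terms, each equal to $n^{1/6}(w_k2^{-k/2})^{1/3}=n^{1/6+o(1)}$. For a power law $w_k\asymp2^{\alpha k}$, and all the factors $n^{o(1)}$ are bounded above and below by positive constants.
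\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
(i) Write $t=\nu_k$, $w=w_k$ and $\sigma=\sigma(t)$. Since $f$ varies by a factor at most $2$ on $(t,t+w]$, we have $\overline F(t+\lfloor w/2\rfloor)\geq\overline F(t)/3$. Choose $x_0>0$ at which the limit in \eqref{eq:mda} is less than $1/3$. Then eventually $\sigma x_0>\lfloor w/2\rfloor$, so $\sigma\to\infty$.

Extend $f$ by $f(y)=f(\lceil y\rceil)$, and let $T(y)=\int_y^\infty f$. For large $y$, this function is convex and $\overline F(y+1)\leq T(y)\leq\overline F(y-1)$. As $\sigma\to\infty$, the limit \eqref{eq:mda} also holds for $T$ along our sequence. When convex functions converge to a smooth limit, their one-sided derivatives converge locally uniformly. Therefore
\[
\frac{\sigma f(t+\sigma x)}{T(t)}\to G(x):=(1+\gamma x)^{-1-1/\gamma}
\]
locally uniformly, with $G(x)=e^{-x}$ if $\gamma=0$.

Now $f(t)>2^{-k}\geq f(t+1)$, so $2^{-k}\sigma/T(t)\to1$, and $2^kf(t+\sigma x)\to G(x)$ locally uniformly. Also $2^kf(t+\sigma x)>1/2$ exactly when $\sigma x\leq w$. Thus $w/\sigma\to x_*$, where $G(x_*)=1/2$. It remains to note that $G(x_*y)=\omega_\gamma(y)$.

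(ii) For large $j$, choose a continuous function $\chi_j:[j-1,j]\to[0,2]$ that vanishes at both ends and satisfies $\int_{j-1}^jF'\chi_j=f(j)$. On this interval, replace the density $F'$ by $F'\cdot\big(1+(g(j)/f(j)-1)\chi_j\big)$. This defines the tail of a smoothed envelope distribution of $g$. That tail is equivalent to $\overline F$, so it satisfies \eqref{eq:mda} with the same $\sigma$.
\end{proof}

\section{Properties of the Poisson channel}\label{app:channel}

In this appendix, $\EXP_\lambda$ denotes expectation for a variable $Y$ with law $\Po_\lambda$. We use the elementary relations
\begin{equation}\label{eq:poisson}
(\sqrt\lambda-\sqrt\mu)^2\leq D(\Po_\lambda,\Po_\mu)=\lambda\log\frac\lambda\mu-\lambda+\mu\leq\frac{(\lambda-\mu)^2}{\mu},\qquad\Po_\lambda(x)=\Po_x(x)\,e^{-D(\Po_x,\Po_\lambda)}.
\end{equation}

\subsection{Small peak constraints}

The optimal prior is known to be binary for small $A$ \cite{Sha90,CHC14}; we recall the computation. For $A\leq2$, put
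\[
\kappa=\frac A{1-e^{-A}},\qquad Z=1+e^{-A}(e^\kappa-1),\qquad q(x)=\frac{\Po_A(x)\,e^{\kappa\mathbf 1\{x=0\}}}{Z}.
\]
Then $q$ is a mixture of $\Po_0$ and $\Po_A$, and
\[
D(\Po_\lambda,q)=\lambda\log(\lambda/A)-\lambda+A-\kappa e^{-\lambda}+\log Z .
\]
This function of $\lambda$ is convex, since $\kappa\leq e$, and it takes the same value at $0$ and at $A$. So $q=q_A$ and $C(A)=A-\kappa+\log Z$.

The functions $\kappa$, $Z$ and $C$ of $A$ are smooth on $[0,2]$. Expanding at $0$ gives $C(A)\sim A/e$ and $q_A(1)\sim A/e$. Moreover $A\,\partial_A\log q_A(x)=x+O(A)$, so $\|A\,\partial_A\sqrt{q_A}\|_2^2\leq KA$. Integrating in $\log A$ proves Lemma \ref{lem:channel}(i) when $A\leq1$.

\subsection{The shape of the optimal output}

\begin{lem}\label{lem:shape}
Let $A\geq1$ and $a=\sqrt A$.
\begin{enumerate}[(i)]
\item For every $u\geq0$, $\pi_A\{\lambda:u\leq\sqrt\lambda\leq u+1\}\leq K/a$.
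\item For every $x\in\N$, $q_A(x)\leq(K/a)\,\Po_x(x)\exp\big(-(\sqrt x-a)_+^2/2\big)$.
\item For $1\leq\lambda\leq A$, the function $h(x)=\log\big(\Po_\lambda(x)/q_A(x)\big)-C(A)$ is concave on $\N$, and $|h(x)|\leq K\big(1+(x-\lambda)^2/\lambda\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that the set has mass $m>0$, and let $\lambda_0$ be its smallest mass point. By \eqref{eq:poisson}, $D(\Po_{\lambda_0},\Po_\mu)\leq4$ for every mass point $\mu$ of the set. By \eqref{eq:kkt} and the convexity of $D$, we get $C(A)=D(\Po_{\lambda_0},q_A)\leq\log(1/m)+4$. Now use \eqref{eq:LM}.

(ii) For $\lambda\leq A$, \eqref{eq:poisson} gives $\Po_\lambda(x)\leq\Po_x(x)\exp\big(-(\sqrt x-a)_+^2/2-(\sqrt x-\sqrt\lambda)^2/2\big)$. Integrate against $\pi_A$ and use (i).

(iii) The ratio $q_A(x)/\Po_\lambda(x)=\int e^{\lambda-\mu}(\mu/\lambda)^x\,\dd\pi_A(\mu)$ is log-convex in $x$, by the Cauchy--Schwarz inequality. So $h$ is concave.

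Put $z(x)=(x-\lambda)/\sqrt\lambda$. By (ii), \eqref{eq:poisson} and \eqref{eq:LM}, $h\geq-K_1-z^2$ for an absolute constant $K_1>0$. Thus $h+K_1+2z^2\geq z^2\geq0$. By \eqref{eq:kkt}, this function has mean at most $K_1+2$ under $\Po_\lambda$. Since $\Po_\lambda(0)\leq1/2$, it is at most $2K_1+4$ at some integer $x_0\geq1$. Hence $h(x_0)\leq K$ and $|z(x_0)|\leq K$, and in particular $x_0\asymp\lambda$.

Let $d=\lceil\sqrt{x_0}\rceil\leq x_0$. The lower bound on $h$ gives $h(x_0\pm d)\geq-K$. By concavity, $h(x)\leq h(x_0)+K|x-x_0|/d\leq K(1+|z(x)|)$ for all $x$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:channel}(i)}

It remains to treat $A\geq1$. Put $a=\sqrt A$ and $\varepsilon=\log(B/A)$. By subdividing $[A,B]$, we may assume $\varepsilon\leq1/(4a)$, so that $B\leq A+a/2$. We compare the conditions \eqref{eq:kkt} for $A$ and for $B$ through a dilation that is concentrated near the peak.

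\emph{Step 1: weights.} Let
\[
r=\lceil a\rceil,\qquad s(\lambda)=(\lambda/A)^r,\qquad\zeta(\lambda)=1+|\lambda-A|/a .
\]
For $\lambda\in[0,B]$ and $y=a-\sqrt\lambda$, we have $y\geq-1$, $s(\lambda)\leq2e^{-2y_+}$ and $\zeta(\lambda)\leq1+3|y|$. So Lemma \ref{lem:shape}(i) gives
\begin{equation}\label{eq:weight}
\int s\,\zeta^6\,\dd(\pi_A+\pi_B)\leq K/a .
\end{equation}
Next, $\zeta(Y)\leq\zeta(\lambda)e^{|Y-\lambda|/a}$. The Poisson moment generating function therefore gives
\begin{equation}\label{eq:moment}
\EXP_\lambda\big[\zeta(Y)^m\,e^{2|Y-\lambda|/a}\big]\leq K\zeta(\lambda)^m\qquad\text{for }0\leq m\leq6\text{ and }0\leq\lambda\leq A+2a .
\end{equation}

\emph{Step 2: removing the logarithm.} For $T\in\{A,B\}$, define
\[
h_T(x)=\log\frac{\Po_T(x)}{q_T(x)}-C(T),\qquad\varphi_T(\lambda)=D(\Po_\lambda,q_T)-C(T)=\lambda\log\frac\lambda T-\lambda+T+\EXP_\lambda h_T(Y).
\]
For a function $h$ of polynomial growth,
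\[
\lambda\,\partial_\lambda\EXP_\lambda h(Y)=\EXP_\lambda\big[Y(h(Y)-h(Y-1))\big]=\EXP_\lambda\big[(Y-\lambda)h(Y)\big].
\]
The term $\lambda\log\lambda$ cancels in $\Psi_T(\lambda):=\lambda\varphi_T'(\lambda)-\varphi_T(\lambda)$. As a result, $\Psi_T$ is the mean of a statistic:
\[
\Psi_T(\lambda)=\EXP_\lambda\psi_T(Y),\qquad\psi_T(x)=x-T+x\big(h_T(x)-h_T(x-1)\big)-h_T(x).
\]
Here the middle term is $0$ at $x=0$, and $\Psi_T(0)=-\varphi_T(0)$.

By Lemma \ref{lem:shape}(iii), $h_T$ is concave and $|h_T|\leq K\zeta^2$. It is also non-decreasing, because $\pi_T$ is supported on $[0,T]$. For $x\geq r$, concavity gives
\[
0\leq h_T(x)-h_T(x-1)\leq\frac{h_T(x)-h_T(x-r)}r\leq\frac{K\zeta(x)^2}a,
\]
and $x\leq A\zeta(x)$. For $1\leq x<r$, the increment is at most $K\zeta(x)^2$, and $x\leq a$. Hence $|\psi_T|\leq Ka\zeta^3$ on $\N$. By \eqref{eq:moment}, for $\lambda\leq A+2a$,
\begin{equation}\label{eq:Psi}
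|\Psi_T(\lambda)|\leq Ka\zeta(\lambda)^3,\qquad|\lambda\Psi_T'(\lambda)-\Psi_T(\lambda)|=\big|\EXP_\lambda[(Y-\lambda-1)\psi_T(Y)]\big|\leq KA\zeta(\lambda)^3 .
\end{equation}

\emph{Step 3: comparing the optimality conditions.} Let $0\leq\lambda\leq B$, $|u|\leq1/(2a)$ and $\mu=\lambda e^u$, so that $|\mu-\lambda|\leq a$. The first two derivatives of $u\mapsto e^{-u}\varphi_T(\lambda e^u)$ are $e^{-u}\Psi_T(\mu)$ and $e^{-u}(\mu\Psi_T'(\mu)-\Psi_T(\mu))$. Taylor's formula and \eqref{eq:Psi} give
\[
\varphi_T(\lambda)\leq e^{-u}\varphi_T(\lambda e^u)-u\Psi_T(\lambda)+KAu^2\zeta(\lambda)^3 .
\]
By \eqref{eq:kkt}, the first term on the right is non-positive if $\lambda e^u\leq T$. This holds for $T=A$, $\lambda\leq B$ and $u=-\varepsilon s(\lambda)$, because $s\geq1$ on $[A,B]$. It also holds for $T=B$, $\lambda\leq A$ and $u=\varepsilon s(\lambda)$, because $s\leq1$ on $[0,A]$. Integrate the two resulting inequalities against $\pi_B$ and $\pi_A$ respectively. With \eqref{eq:weight} and the equality case of \eqref{eq:kkt}, we obtain
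\begin{align}
D(q_B,q_A)+C(B)-C(A)&=\int\varphi_A\,\dd\pi_B\leq\varepsilon\int s\Psi_A\,\dd\pi_B+Ka\varepsilon^2,\label{eq:one}\\
D(q_A,q_B)+C(A)-C(B)&=\int\varphi_B\,\dd\pi_A\leq-\varepsilon\int s\Psi_B\,\dd\pi_A+Ka\varepsilon^2 .\label{eq:two}
\end{align}
By \eqref{eq:weight} and \eqref{eq:Psi}, inequality \eqref{eq:one} implies $C(B)-C(A)\leq K\varepsilon$. This is the second claim.

Write $H=H(q_A,q_B)$. Since $H^2\leq D(q_A,q_B)$, adding \eqref{eq:one} and \eqref{eq:two} gives
\begin{equation}\label{eq:sum}
H^2\leq\varepsilon(S_1+S_2)+Ka\varepsilon^2,\qquad S_1=\int s\Psi_A\,\dd(\pi_B-\pi_A),\quad S_2=\int s(\Psi_A-\Psi_B)\,\dd\pi_A .
\end{equation}

\emph{Step 4: the term $S_1$.} Let $v(x)=(x+1)\cdots(x+r)/A^r$. Then $s(\lambda)\Po_\lambda(x)=v(x)\Po_\lambda(x+r)$, and so
\[
S_1=\sum_{x\in\N}v(x)\psi_A(x)\,(q_B-q_A)(x+r).
\]
For $\lambda\leq B$, we have $v(x)\leq\exp(r(x+r-A)/A)\leq Ke^{2|x-\lambda|/a}$. The Cauchy--Schwarz inequality, \eqref{eq:moment} and \eqref{eq:weight} give
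\[
S_1^2\leq2H^2\sum_xv(x)^2\psi_A(x)^2\,(q_A+q_B)(x+r)=2H^2\int s(\lambda)\,\EXP_\lambda\big[v(Y)\psi_A(Y)^2\big]\,\dd(\pi_A+\pi_B)\leq KaH^2 .
\]

\emph{Step 5: the term $S_2$.} Let $\ell=\log(q_B/q_A)$. Then
\[
\ell(x)=h_A(x)-h_B(x)+(x-A)\varepsilon-A(e^\varepsilon-1-\varepsilon)+C(A)-C(B),
\]
so $|\ell|\leq K\zeta^2$. From $\varphi_A(\lambda)-\varphi_B(\lambda)=\EXP_\lambda\ell(Y)+C(B)-C(A)$ and $C(B)\geq C(A)$, we get
\[
\Psi_A(\lambda)-\Psi_B(\lambda)\leq\EXP_\lambda\big[(Y-\lambda-1)\ell(Y)\big].
\]
Now $|\ell|\leq(2+|\ell|)\,|e^{\ell/2}-1|$ and $\sum_xq_A(x)(e^{\ell(x)/2}-1)^2=H^2$. Apply the Cauchy--Schwarz inequality under the joint law of $(\lambda,Y)$ with $\lambda\sim\pi_A$, and then \eqref{eq:moment} and \eqref{eq:weight}:
\[
S_2\leq KH\Big(\int s(\lambda)^2\,\EXP_\lambda\big[(Y-\lambda-1)^2\zeta(Y)^4\big]\,\dd\pi_A\Big)^{1/2}\leq K\sqrt a\,H .
\]

Thus \eqref{eq:sum} becomes $H^2\leq K\varepsilon\sqrt a\,H+Ka\varepsilon^2$. Hence $H\leq K\varepsilon\sqrt a=K\varepsilon\sqrt{\iota(A)}$. \qed

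\subsection{Proof of Lemma \ref{lem:channel}(ii)}

We first show that, for a large enough absolute constant $R\geq4$,
\begin{equation}\label{eq:coarse}
H^2(q_B,q_{B'})\geq c\,\frac{B'-B}A\qquad\text{if }A\geq2,\quad\frac A2\leq B<B'\leq A,\quad B'-B\geq R\sqrt A .
\end{equation}
There are at least $(B'-B)/4$ integers $x$ in $[(B+B')/2,B']$. For each of them, Lemma \ref{lem:shape}(iii) with $\lambda=x$ gives $q_{B'}(x)\geq c\,\Po_x(x)/\sqrt A\geq c/A$. Also $\sqrt x-\sqrt B\geq R/4$, so Lemma \ref{lem:shape}(ii) gives $q_B(x)\leq q_{B'}(x)/4$ if $R$ is large. Summing over these $x$ proves \eqref{eq:coarse}.

Let $H_i=H(q_{B_{i-1}},q_{B_i})$. The steps $B_{i-1}-B_i$ lie in $[A/(6b),A/b]$. If $6Rb\leq\sqrt A$, then \eqref{eq:coarse} gives $H_i^2\geq c/b$ for all $i$, and we are done. Suppose now that $6Rb>\sqrt A$. We claim that
\begin{equation}\label{eq:length}
\sum_{i=1}^bH_i\geq c\sqrt{\iota(A)} .
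\end{equation}

First let $\sqrt A\geq28R$. Every step is less than $6R\sqrt A$. So we can extract greedily from $(B_i)$ a subsequence with at least $\sqrt A/(28R)$ gaps, each between $R\sqrt A$ and $7R\sqrt A$. By \eqref{eq:coarse}, each gap spans a Hellinger distance at least $cA^{-1/4}$. The triangle inequality gives \eqref{eq:length}.

Now let $\sqrt A<28R$. The function $A\mapsto H(q_{A/2},q_A)/\sqrt A$ is continuous, by part (i). It is positive, because $A$ is the largest mass point of $\pi_A$, so that $(x!\,q_A(x))^{1/x}\to A$ as $x\to\infty$. It is bounded away from zero near $A=0$, because $q_A(1)\sim A/e$. Hence it is at least $c$ on this range, and \eqref{eq:length} follows.

Finally, part (i) gives $H_i\leq K\sqrt{\iota(A)}/b$ for every $i$. Together with \eqref{eq:length}, this forces at least $cb$ indices to satisfy $H_i\geq c\sqrt{\iota(A)}/b$. \qed

\section{Proofs of the Remaining Statements in the Main Text}\label{app:proofs}

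\subsection*{Proof of Lemma \ref{lem:binomial}}

The case $u=0$ follows from \eqref{eq:kkt}, so let $\lambda=nu>0$. We use the known fact that the binomial probabilities are at most $\Po_\lambda(x)/(1-u)$ (see \cite{DW20}). To check it, note that their ratio to $\Po_\lambda(x)$ is $\Po_{n-\lambda}(n-x)/\Po_n(n)$. The function $t\mapsto t\max_i\Po_t(i)$ is increasing, since it equals $t^{i+1}e^{-t}/i!$ on $[i,i+1]$. So the ratio is at most $n/(n-\lambda)$.

Since $q_B(x)\leq\Po_x(x)$, \eqref{eq:poisson} shows that $\log(\Po_\lambda(x)/q_B(x))+(x-\lambda)^2/\lambda$ is non-negative. Its mean under $\Po_\lambda$ is at most $C(B)+1$, by \eqref{eq:kkt}. Therefore
\[
\EXP\log\frac{\Po_\lambda(Y)}{q_B(Y)}\leq\frac{C(B)+1}{1-u}-(1-u)\leq C(B)+u\,(2C(B)+3),
\]
and $C(B)\leq K\log n$. The negative part has expectation at most $2\sum_x(q_B(x)-\Po_\lambda(x))_+\leq2(1-e^{-B})\leq2B$. \qed

\subsection*{Proof of Lemma \ref{lem:shtarkov}}

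We first prove that, for all $w$ and $L$,
\begin{equation}\label{eq:linear}
\log S\leq56L\sqrt w .
\end{equation}
Let $u_t=\sqrt{P_t}\in\ell^2$. Each coordinate of $u_t$ is Lipschitz in $t$, and Fatou's lemma gives $\|\dot u_t\|_2\leq1$ for almost every $t$. Put $U(x)=\int_0^L|\dot u_t(x)|\,\dd t$ and $v=u_0+U$. Then $\|U\|_2\leq L$, $u_t\leq v$, and $1\leq\|v\|_2\leq1+L$. For $w=1$ this gives $S\leq(1+L)^2$, which implies \eqref{eq:linear}.

\emph{The case $wL^2\leq1$.} Let $\bar v=v/\|v\|_2$, and let $Y_1,\ldots,Y_w$ be independent with law $\bar v^2$. On the support of $v$, define $y_t=u_t/\bar v-1$ and $y^*=\sup_t|y_t|$. Then $-1\leq y_t\leq L$, so $y^*\leq1$. Also $\EXP y_t(Y_1)=\langle u_t,\bar v\rangle-1\leq0$. Since $\bar v$ is the projection of $v$ on the unit ball, $\|u_0-\bar v\|_2\leq L$. From $\bar vy^*\leq|u_0-\bar v|+U$, we get $\EXP y^*(Y_1)^2\leq4L^2$. Finally,
\[
S=\EXP\max_{t_1\geq\dots\geq t_w}\prod_j\big(1+y_{t_j}(Y_j)\big)^2\leq\EXP e^{2M},\qquad M=\max_{t_1\geq\dots\geq t_w}\sum_jy_{t_j}(Y_j).
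\]

Let $\bar y_0$ and $\xi_t$ be the functions $y_0$ and $\dot u_t/\bar v$ centered under $\bar v^2$. Then $\EXP\xi_t(Y_1)^2\leq1$ for almost every $t$. Centering can only increase the terms of $M$, and each set $\{j:t_j>t\}$ is an initial segment. Hence
\[
M\leq\sum_j\bar y_0(Y_j)+\int_0^L\max_{i\leq w}\Big|\sum_{j\leq i}\xi_t(Y_j)\Big|\,\dd t .
\]
Doob's inequality gives $\EXP M\leq2L\sqrt w$.

Omitting the $j$-th term from the sum that defines $M$ changes $M$ by at most $y^*(Y_j)$, and yields a variable that does not depend on $Y_j$. So the increments of the Doob martingale of $M$ are bounded by $2$, and their conditional variances are at most $4L^2$. Since $e^{2z}\leq1+2z+13z^2$ for $|z|\leq2$,
\[
\log\EXP e^{2M}\leq2\,\EXP M+52wL^2\leq56L\sqrt w .
\]

\emph{The case $wL^2>1$ and $w\geq2$.} We use induction on $w$. Split the coordinates after the index $w'=\lceil w/2\rceil$. Each part has at most $2w/3$ coordinates. Once we know which tenth of $[0,L]$ contains $t_{w'}$, the parameters of the two parts range over two intervals of total length $1.1L$. Hence
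\[
\log S\leq\log10+56\cdot1.1L\sqrt{2w/3}\leq\log10+51L\sqrt w\leq56L\sqrt w .
\]
This proves \eqref{eq:linear}.

\emph{Conclusion.} Cut $\{1,\ldots,w\}$ into $b$ non-empty consecutive blocks of length at most $2w/b$, and cut $[0,L]$ into $b$ equal cells. For each block, record the cell that contains its first parameter. By monotonicity there are at most $4^b$ possible records. Given a record, the parameters of the blocks range over intervals of total length at most $2L$. Applying \eqref{eq:linear} to each block gives $\log S\leq b\log4+112L\sqrt{2w/b}$. \qed

\subsection*{Proof of Theorem \ref{th:nonmono}}

(i) We pay separately for each distinct symbol, as in the dictionary encoding of \cite{BBG16}. Let $W$ be the product law under which $N_j$ takes each value in $\{1,\ldots,n\}$ with probability $1/(2nj^2)$, and is $0$ otherwise. Let $Q_n^\circ=Q_n^W$. The multinomial probability of $N$ is at most $1$. So, for $p\in\Lambda(f)$,
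\[
D(p^n,Q_n^\circ)\leq\EXP\log\frac1{W(N)}\leq K+\sum_j\min\{1,nf(j)\}\log(2nj^2).
\]
Let $\overline F(x)=O(x^{-\delta})$. Summing over dyadic blocks shows that the symbols $j>n^{2/\delta}$ contribute $O_f(1)$. For the other symbols, $\log(2nj^2)=O_f(\log n)$. On the other hand, take $j_0$ such that $f$ satisfies \eqref{eq:head}. Proposition \ref{prop:oracle} and \eqref{eq:Cbounds} give $R^+(\Lambda_n(f))\geq c\sum_{j>j_0}\min\{1,nf(j)\}$, which tends to infinity. This proves (i).

(ii) Let $s=\gamma/(2+\gamma)$ and $a_i=c_\gamma i^{-1/s}$, where $c_\gamma$ is chosen so that $\sum_{i\geq1}a_i=1/4$. Given points $z_i\in(i^2,(i+1)^2]$, define $f(1)=1$, $f(z_i)=a_i$, and $f(j)=4^{-j}$ for all other $j$. The tail of $f$ at $x$ is equivalent to a constant times $x^{-1/\gamma}$, so $f$ is Fr\'echet with index $\gamma$. Proposition \ref{prop:oracle} with $j_0=1$, together with \eqref{eq:Cbounds}, gives $R^+(\Lambda_n(f))\leq K_\gamma n^s$ for every choice of the points.

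Suppose that $z_1,\ldots,z_{i_0}$ have been chosen. Take $n$ so large that $m=\lfloor n^s\rfloor\geq2i_0+2$. For $i_0<i\leq m$, draw the points $z_i$ independently and uniformly from their intervals. Let $p$ give mass $a_i$ to $z_i$ for each $i\leq m$, and the remaining mass to the symbol $1$. The event that the message meets the $i$-th interval is independent of $z_i$, and has probability at least $1-e^{-c_\gamma}$. On this event the message reveals $z_i$. As the points are independent,
\[
\EXP D(p^n,Q_n)\geq\sum_{i_0<i\leq m}I(z_i;X_{1:n})\geq(1-e^{-c_\gamma})\sum_{m/2<i\leq m}\log(2i+1)\geq c'_\gamma n^s\log n .
\]
Fix $z_{i_0+1},\ldots,z_m$ so that $D(p^n,Q_n)\geq c'_\gamma n^s\log n$. The source $p$ belongs to $\Lambda(f)$ whatever the later points are. Repeating this step yields one envelope for which the bound holds for infinitely many $n$. \qed

\end{document}
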